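\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Multi-access Index Coding and the Order-Optimal Load of Cache-Aided Combination Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a combination network, a server with $N$ files reaches $K=\binom Hr$ users through $H$ relays. Each user is attached to a different set of $r$ relays and caches $M$ files. We determine the optimal link load up to a universal constant factor for all $H,r,N,M$. It is of order $\frac1r(1-M/N)\min\{K,N,N/M\}^{1-1/r}$. For fixed $r$ and many relays, this improves on earlier schemes by a factor of order $(N/M)^{1/r}$. Our scheme uses part of each relay signal as a temporary cache, which turns the delivery into a structured multi-access index coding problem. We solve that problem with a coloring in which each relay sees few colors.
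\end{abstract}

\section{Introduction}
Coded caching \cite{MN} uses content stored at the users to make one transmission useful to many of them. On a shared link with $K$ users, $N$ files and caches of size $M$, the optimal load is of order
\begin{equation}\label{eq:rho}
(1-\mu)\rho,\qquad\text{where}\quad \mu=M/N,\quad \rho=\min\{K,\,N,\,N/M\},
\end{equation}
and it is known to within a factor of about two \cite{YMA}. Less is known when the users sit behind relays. The standard model for this is the combination network, studied with caches by Ji et al.\ \cite{Ji}. It has $H$ relays and one user for every set of $r$ relays, and the aim is to minimize the largest load on a link.

Ji et al.\ used either routing or MDS-coded multicast of the shared-link messages. Zewail and Yener \cite{ZY} ran a separate shared-link scheme at each relay, extending the work of Tang and Ramamoorthy \cite{TR}. With $K_1=\binom{H-1}{r-1}$, the loads of \cite{Ji} and \cite{ZY} at their corner points are
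\begin{equation}\label{eq:old}
R_{\rm Ji}=\min\Big\{\frac{K(1-\mu)}{H},\frac{K(1-\mu)}{r(1+K\mu)}\Big\},\qquad
R_{\rm ZY}=\frac{K_1(1-\mu)}{r(1+K_1\mu)}.
\end{equation}
Later improvements use placement delivery arrays \cite{YWY}, asymmetric coded placement \cite{WanAsym} and interference elimination \cite{Wan}. Wan et al.\ \cite{Wan} also strengthened the converse under uncoded placement and proved order-optimality in several regimes. Naderializadeh et al.\ \cite{NMA} showed that a topology-independent choice of multicast messages is approximately the best among schemes that separate caching from delivery. That result does not determine the load.

To our knowledge, the order of the optimal load has remained open, even for $r=2$. For fixed $r$ and $1\ll N/M\le K_1$, the schemes we know of have load of order $N/M$, while the cut-set bound is of order $(N/M)^{1-1/r}$. We show that the cut-set bound is the correct one.

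One step of our method, the joint coloring of several subproblems, follows the work of Reddy and Karamchandani \cite{RK} on multi-access caching \cite{HKD}, where a user reads several caches. They write the delivery as a union of shifted copies of a symmetric index coding problem (ICP), and cut the messages to create more copies when needed. They then color the whole union at once by translation. Following \cite{SDL}, only the colors seen locally are paid for, and an MDS code turns this count into a rate. A combination network is not considered in \cite{RK} and has no shared caches. We create such caches during the delivery, by spending part of each relay signal on a sample of all the multicast messages. We also count colors at each relay instead of at each user.

Other ingredients have precedents too. The use of overheard multicast messages as side information appears in the concatenated scheme of \cite{Wan}. The colors in our first scheme are the multicast groups of Muralidhar, Katyal and Rajan \cite{MKR} for combinatorial multi-access caching. Our second scheme uses a multilevel code in the sense of Imai and Hirakawa \cite{IH}. The idea that one link can unlock another, at low cost when amortized over many messages, was suggested by the work of Applebaum and Arkis \cite{AA} on conditional disclosure of secrets. The converse is the chain argument of \cite{YMA,WBW}, applied to a cut.

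Write
\begin{equation}\label{eq:psi}
\Psi=\frac{(1-\mu)\,\rho^{1-1/r}}{r}.
\end{equation}
We make the following contributions.
\begin{enumerate}
\item We give two schemes for delivering arbitrary, overlapping sets of messages over a combination network.
\item For caching, they achieve the load $\min\{r+1,200\}\Psi$ with uncoded placement at the users.
\item Every scheme has load at least $\Psi/6$. The optimal load is therefore $\Theta(\Psi)$, with constants that do not depend on $H,r,N,M$.
\item Schemes that decode each relay signal separately, such as those behind \eqref{eq:old}, are polynomially far from optimal.
\end{enumerate}

Sections \ref{sec:not}--\ref{sec:prelim} contain the notation, the delivery problem and the basic tools. Section \ref{sec:icp} presents the two colorings, and Section \ref{sec:cache} applies them to caching. Section \ref{sec:num} gives numerical values and Section \ref{sec:conc} concludes. The proofs are collected in the Appendix.

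\section{Notations}\label{sec:not}
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and $\binom ab=0$ if $b>a$.
\item $\mathcal U$ is the set of $r$-subsets of $[H]$, where $1\le r\le H$, and $K=|\mathcal U|$.
\item $|y|$ is the size of a string $y$ in units of $F$ bits. We take $F$ large and suitably divisible.
\item Entropy $\Ent(\cdot)$ and mutual information $I(\cdot\,;\cdot)$ are measured in the same units.
\item $\oplus$ is bitwise XOR, and $N/M=\infty$ when $M=0$.
\end{itemize}

\section{Setting}\label{sec:setting}
In the $(H,r)$ combination network, the server sends a string $X_h$ to each relay $h\in[H]$. The users are the sets $S\in\mathcal U$, and User $S$ receives $(X_h)_{h\in S}$. The \emph{load} is $\max_h|X_h|$.

We first study a problem without caches. In a \emph{$(T,u)$-delivery problem}, the server holds finitely many messages of rational sizes, with total size at most $T$. Each user wants a set of messages of total size at most $u$. These sets are known to everyone and may overlap arbitrarily. Decoding must be correct for all values of the messages. Let $D(T,u)$ be the infimum of the loads, in the worst such problem. We take $T$ and $u$ rational.

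A \emph{storage rule} cuts the messages into parts and gives each part $y$ rational weights $w_1(y),\dots,w_H(y)\in[0,1]$. Its \emph{cost} is $\max_h\sum_y w_h(y)|y|$. We say that User $S$ \emph{knows} $y$ if $\sum_{h\in S}w_h(y)\ge1$. Lemma \ref{lem:mds} below justifies this term. What remains after the storage is a multi-access ICP, in which the side information of a user is determined by its $r$ relays.

A \emph{node} of size $\nu$ is a pair $(S,Y)$. Here $Y$ is a string of size $\nu$ made of fixed portions of parts wanted by $S$, padded with zeros. A user knows the node if it knows every part from which $Y$ draws. A family of nodes is \emph{complete} if, for every $S$, the nodes of $S$ together contain all wanted parts that $S$ does not know.

\section{Preliminaries}\label{sec:prelim}
\begin{lemma}\label{lem:mds}
Given rational $w_1,\dots,w_H\in[0,1]$, a string $y$ can be encoded into strings $y_1,\dots,y_H$ with $|y_h|=w_h|y|$, so that $(y_h)_{h\in S}$ determines $y$ whenever $\sum_{h\in S}w_h\ge1$.
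\end{lemma}
This is the MDS property. Let $b$ be a common denominator of the weights. Read $y$ as a polynomial of degree less than $b$ over a field with at least $bH$ elements. Let $y_h$ be its values at $bw_h$ points, using disjoint sets of points for different $h$.

A coloring of nodes is \emph{proper} if any two nodes of the same color belong to different users, and each of the two users knows the other's node. Relay $h$ \emph{sees} a color if some user $S\ni h$ has a node of that color. The next lemma is a version for relays of the local coloring bound of \cite{SDL,RK}.

\begin{lemma}\label{lem:local}
Consider a storage rule of cost $\kappa$ and a complete family of nodes of size $\nu$. If the nodes have a proper coloring in which each relay sees at most $\chi$ colors, then the load $\kappa+\nu\chi/r$ is achievable.
\end{lemma}

We also use the Gilbert--Varshamov bound \cite{MS}, together with the standard bound $(e/\delta)^{\delta r}$ on the size of a Hamming ball of radius at most $\delta r$.
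\begin{lemma}\label{lem:gv}
For $0<\delta\le1/2$, there is a binary code of length $r$ with minimum distance at least $\lceil\delta r\rceil$ and at least $2^r(\delta/e)^{\delta r}$ words.
\end{lemma}

\section{ICP main results}\label{sec:icp}
Two solutions of the delivery problem are immediate. Routing has load $Ku/H$, and sending every message to every user has load $T/r$. The following theorem can be much better than both.

\begin{theorem}\label{thm:A}
For every $\tau\in\{0,\dots,H\}$,
\begin{equation}\label{eq:A}
D(T,u)\le\frac{\tau T}{H}+\frac ur\cdot\frac{\binom{H-1}{\tau+r-1}}{\binom H\tau}.
\end{equation}
In particular, $D(\rho u,u)\le(r+1)\,u\rho^{1-1/r}/r$ for every rational $\rho\ge1$.
\end{theorem}
The scheme stores each part, uncoded, at a set $L$ of $\tau$ relays. The parts with label $L$ that User $S$ is missing receive the color $S\cup L$. Only the relays in $S\cup L$ see this color. The proof is in Appendix \ref{app:A}.

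\begin{example}
Let $H=4$, $r=2$ and $\tau=1$. Cut each message into four parts, and let Relay $h$ carry the $h$th part of every message. Write $Y_{ab,h}$ for the $h$th parts of the messages wanted by User $\{a,b\}$. The four colors give the sums
\begin{align*}
&Y_{12,3}\oplus Y_{13,2}\oplus Y_{23,1}, &&Y_{12,4}\oplus Y_{14,2}\oplus Y_{24,1},\\
&Y_{13,4}\oplus Y_{14,3}\oplus Y_{34,1}, &&Y_{23,4}\oplus Y_{24,3}\oplus Y_{34,2}.
\end{align*}
The first sum is spread over Relays 1, 2 and 3 so that any two of them determine it. User $\{1,2\}$ recovers it and cancels $Y_{13,2}$ and $Y_{23,1}$, which it has from Relays 2 and 1. The other users and sums behave in the same way. Each relay sees three colors, so the load is $T/4+3u/8$. For $T=3u$ this is $9u/8$, while both immediate solutions need $3u/2$.
\end{example}

The factor $r+1$ in Theorem \ref{thm:A} is not bounded. To remove it, we store most parts with weights of order $1/r$. A user then knows a part only if many of its relays hold a share. So we must arrange that two users with the same color either differ in many relays, or differ in a few relays of large weight.

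Call $(G,\phi,\cC)$ a \emph{separating triple} if $G$ is a finite abelian group, $\phi:G\to[0,1]$ is rational-valued with $\phi(0)=1$, and $\cC\subseteq G^r$ is a nonempty set with
\begin{equation}\label{eq:sep}
\sum_{j:\,c'_j\ne c_j}\phi(c'_j-c_j)\ge1\qquad\text{for all distinct }c,c'\in\cC .
\end{equation}
Let $\bar\phi$ be the average of $\phi$ over $G$.

\begin{lemma}\label{lem:shift}
Let $(G,\phi,\cC)$ be a separating triple, let $A\ge r|G|$ be an integer, and put $p=r|G|/A$. Then
\[
D(T,u)\le p\,\bar\phi\,T+\frac{pu}{r}\cdot\frac{A^r}{r!\,|\cC|}.
\]
\end{lemma}
To prove this, we cut the ICP into $r!\,|\cC|$ copies and translate the labels in each copy by a word of $\cC$. The translated label is the color. We need a triple with small $\bar\phi$ and large $\cC$.

\begin{example}
Take $G=\mathbb F_2$, $\phi(1)=1/r$, and the repetition code as $\cC$. This is a separating triple, but $\bar\phi>1/2$ because half of $G$ has weight one. Adding more bits makes the heavy elements rare. Later bits may then be protected by weaker codes, at a smaller cost in $|\cC|$.
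\end{example}

\begin{lemma}\label{lem:multi}
If $m\ge1$ and $(3/2)^m\ge r$, there is a separating triple with $G=\mathbb F_2^m$, $\bar\phi\le20/r$ and $|\cC|\ge|G|^re^{-1.24r}$.
\end{lemma}

\begin{theorem}\label{thm:B}
For all $H$, $r$ and every rational $\rho\ge1$, we have $D(\rho u,u)\le200\,u\rho^{1-1/r}/r$.
\end{theorem}
The two lemmas and the theorem are proved in Appendices \ref{app:shift}--\ref{app:B}.

\section{Coded Caching in Combination Networks}\label{sec:cache}
The server now holds $N$ independent uniform files $W_1,\dots,W_N$ of size one. Before the demands are known, User $S$ stores a function $Z_S$ of the files, of size at most $M$, where $0\le M\le N$. Each user then requests a file $d_S\in[N]$, and the demands are made public. User $S$ must recover $W_{d_S}$ from $Z_S$ and $(X_h)_{h\in S}$. Let $R^*(M)$ be the infimum of the worst-case load over all $F$ and all schemes, including nonlinear schemes and coded placement. Recall $\mu$, $\rho$ and $\Psi$ from \eqref{eq:rho} and \eqref{eq:psi}.

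\subsection{Uncoded placement policy}
Let $M$ be rational. If $\rho=N$, every user stores the first $\mu$ fraction of every file. Otherwise we use the subfile sizes of \cite{MNdec}. File $W_n$ is cut into subfiles $W_{n,\mathcal A}$, one for each $\mathcal A\subseteq\mathcal U$, of size $\mu^{|\mathcal A|}(1-\mu)^{K-|\mathcal A|}$. The users in $\mathcal A$ store $W_{n,\mathcal A}$. In both cases each cache has size $M$.

\subsection{Delivery policy}
If $\rho=N$, the messages are the uncached remainders of the files. Otherwise they are the sums
\begin{equation}\label{eq:V}
V_{\mathcal B}=\bigoplus_{S\in\mathcal B}W_{d_S,\,\mathcal B\setminus\{S\}},\qquad\emptyset\ne\mathcal B\subseteq\mathcal U,
\end{equation}
and User $S$ wants those with $S\in\mathcal B$. We deliver the messages by the schemes of Section \ref{sec:icp}. Coding is thus used twice. The user caches shrink the demands to messages of total size at most $(1-\mu)\rho$. These messages are few enough for the relay signals to act as caches for them.

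\begin{theorem}\label{thm:ub}
For all $H,r,N,M$, uncoded placement achieves
\[
R^*(M)\le\min\{r+1,\,200\}\,\Psi .
\]
Moreover, for $M=tN/K$ with $t\in\{0,\dots,K\}$,
\begin{equation}\label{eq:new}
R^*(M)\le R_{\rm new}=\min_{0\le\tau\le H}\bigg\{\frac{\tau(K-t)}{H(t+1)}+\frac{K-t}{rK}\cdot\frac{\binom{H-1}{\tau+r-1}}{\binom H\tau}\bigg\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lb}
For all $H,r,N,M$, we have $R^*(M)\ge\Psi/6$.
\end{theorem}
The proofs are in Appendices \ref{app:ub} and \ref{app:lb}. Together they give our main result.

\begin{corollary}\label{cor:main}
For all $H,r,N,M$,
\[
R^*(M)=\Theta\bigg(\frac1r\Big(1-\frac MN\Big)\min\Big\{K,N,\frac NM\Big\}^{1-1/r}\bigg).
\]
The load of Theorem \ref{thm:ub} is within a factor $\min\{6(r+1),1200\}$ of $R^*(M)$. In particular, uncoded placement is order-optimal.
\end{corollary}

\subsection{Comparison with relay-wise decoding}
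Call a scheme \emph{relay-wise} if $\sum_{h\in S}I(W_{d_S};X_h,Z_S)\ge1$ for every user and every demand vector. This holds when a user extracts a plain or MDS-coded share of its file from each relay signal separately, and the shares together make up the file. The schemes behind \eqref{eq:old} can be implemented in this way.

\begin{theorem}\label{thm:rw}
Let $N\ge K$ and $4r\le N/M\le K_1$. Every relay-wise scheme has load $R\ge N/(16r^2M)$, and hence
\[
\frac{R}{R^*(M)}\ge\frac{(N/M)^{1/r}}{32r^2}.
\]
\end{theorem}
For $r=2$ and $N/M=H-1$, the ratio is $\Omega(K^{1/4})$. The proof is in Appendix \ref{app:rw}.

\begin{remark}
The coloring of Lemma \ref{lem:shift} also applies to combinatorial multi-access caching, which has $H$ caches, one user for each $r$-subset of caches, and a shared link. Store the files by the same rule and broadcast all the color sums. By Lemma \ref{lem:multi} and \eqref{eq:94}, the cache size is at most $20pN/r$ and the rate is at most $(9.4/p)^r$. Choosing $p$ just below $rM/(20N)$ gives the rate $(190N/(rM))^r$ for $0<rM/N\le20$. With uncoded placement and $N\ge K$, the optimal rate at $M/N=\tau/H$ is $\binom H{\tau+r}/\binom H\tau$ \cite{MKR,BE}. This tends to $(N/M-1)^r$ as $H\to\infty$ with $M/N$ fixed. So for large $r$ the gain from coded placement, first studied for this model in \cite{NR}, can be as large as $(\Omega(r))^r$.
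\end{remark}

\section{Numerical Results}\label{sec:num}
Table \ref{tab} evaluates \eqref{eq:old} and \eqref{eq:new} for $r=2$, $N=K$ and $M=H/2$, which is a corner point of all three schemes. The last column is the converse \eqref{eq:cut} with $s=\binom x2$. The loads in \eqref{eq:old} grow linearly in $H$, while $R_{\rm new}$ and the converse grow like $\sqrt H$. The table omits the refinements in \cite{YWY,WanAsym,Wan}, which may be better than \eqref{eq:new} on small networks.

\begin{table}[h]
\centering
\begin{tabular}{|r|r|r|r|r|}
\hline
$H$ & $R_{\rm Ji}$ & $R_{\rm ZY}$ & $R_{\rm new}$ & Lower bound\\ \hline
20 & 8.18 & 4.5 & 4.05 ($\tau=2$) & 0.97 ($x=4$)\\
100 & 48.04 & 24.5 & 11.95 ($\tau=6$) & 2.52 ($x=9$)\\
1000 & 498.0 & 249.5 & 42.7 ($\tau=21$) & 8.42 ($x=26$)\\
10000 & 4998.0 & 2499.5 & 139.4 ($\tau=70$) & 27.0 ($x=82$)\\ \hline
\end{tabular}
\caption{Link loads for $r=2$, $N=K$ and $M/N=1/(H-1)$.}\label{tab}
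\end{table}

\section{Conclusions}\label{sec:conc}
We have determined the optimal load of cache-aided combination networks up to a universal constant. The gain over earlier schemes comes from using relay signals as caches and coloring the resulting multi-access ICP. The constant is large and we have not optimized it, so the exact trade-off remains open. Our schemes also need a file size that is exponential in $K$. It would be useful to obtain the same gain with short files, and to treat networks in which only some $r$-subsets of relays have a user.

\appendix

\subsection{Proof of Lemma \ref{lem:local}}
Encode every part by Lemma \ref{lem:mds} with its weights, and send the $h$th share to Relay $h$. This uses load at most $\kappa$, and each user recovers the parts it knows.

For each color, form the XOR of the strings of its nodes. Encode this sum by Lemma \ref{lem:mds}, with weight $1/r$ at the relays that see the color and weight zero elsewhere. This uses load at most $\nu\chi/r$.

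Let $(S,Y)$ be a node. All $r$ relays of $S$ see its color, so $S$ recovers the sum. By properness, $S$ knows all the other terms and obtains $Y$. By completeness, $S$ obtains everything it wants. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:A}}\label{app:A}
Cut each message into $\binom H\tau$ equal parts, labeled by the $\tau$-subsets $L\subseteq[H]$. A part with label $L$ has weight one on $L$ and zero elsewhere. The cost is at most $\tau T/H$, and $S$ knows the part if and only if $S\cap L\ne\emptyset$.

For each $S$ and each $L$ disjoint from $S$, form one node from all parts with label $L$ that $S$ wants. These nodes form a complete family of size $\nu=u/\binom H\tau$. Give the node the color $J=S\cup L$.

The pair $(S,J)$ determines $L$, so a user has at most one node of each color. Suppose $S'\ne S$ also has a node of color $J$. Then $S'\setminus S$ is a nonempty subset of $J\setminus S=L$, so $S'$ knows the node of $S$. By symmetry the coloring is proper. Relay $h$ sees only colors that contain $h$, and there are $\binom{H-1}{\tau+r-1}$ of those. Lemma \ref{lem:local} now gives \eqref{eq:A}.

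For the second claim, let $\epsilon\in(0,1]$ and average \eqref{eq:A} over $\tau$ with the weights $\binom H\tau\epsilon^\tau(1-\epsilon)^{H-\tau}$. This gives
\begin{align*}
D(T,u)&\le\epsilon T+\frac ur\,\epsilon^{1-r}(1-\epsilon)^r\sum_{\tau=0}^{H-r}\binom{H-1}{\tau+r-1}\epsilon^{\tau+r-1}(1-\epsilon)^{H-\tau-r}\\
&\le\epsilon T+\frac ur\,\epsilon^{1-r},
\end{align*}
since the sum is part of the expansion of $(\epsilon+1-\epsilon)^{H-1}$. Take $T=\rho u$ and $\epsilon=\rho^{-1/r}$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:shift}}\label{app:shift}
\emph{Storage.} Let $\Lambda$ be an alphabet of size $A$. It consists of the $r|G|$ \emph{active} letters $(j,z)\in[r]\times G$ and $A-r|G|$ \emph{idle} letters. Cut each message into $A^H$ equal parts, labeled by $\sigma\in\Lambda^H$. The weight of such a part at Relay $h$ is $\phi(z)$ if $\sigma_h=(j,z)$, and zero if $\sigma_h$ is idle. The cost is at most $p\bar\phi T$.

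\emph{Nodes.} Fix a user $S$ and a partial label $\alpha\in\Lambda^{[H]\setminus S}$. Concatenate all parts wanted by $S$ whose label agrees with $\alpha$ outside $S$, and pad the result to size $uA^{r-H}$. Cut it into $r!\,|\cC|$ equal strings. Index them by the pairs $(\pi,c)$, where $\pi:[r]\to S$ is a bijection and $c\in\cC$. This gives a complete family of nodes $(S,\alpha,\pi,c)$ of size
\[
\nu=\frac{uA^{r-H}}{r!\,|\cC|}.
\]

\emph{Colors.} The color of $(S,\alpha,\pi,c)$ is the word $\gamma\in\Lambda^H$ with
\[
\gamma_h=\begin{cases}
(j,c_j)&\text{if }h=\pi(j)\in S,\\
(j,z+c_j)&\text{if }h\notin S\text{ and }\alpha_h=(j,z),\\
\alpha_h&\text{if }h\notin S\text{ and }\alpha_h\text{ is idle.}
\end{cases}
\]
Given $S$ and $\gamma$, the letters of $\gamma$ on $S$ determine $\pi$ and $c$. The other letters then determine $\alpha$. So a user has at most one node of each color.

\emph{Properness.} Let $(S,\alpha,\pi,c)$ and $(S',\alpha',\pi',c')$ have the same color $\gamma$, with $S\ne S'$. Consider any part from which the first node draws, and let $\sigma$ be its label. Then $\sigma_h=\alpha_h$ for $h\notin S$. Since $\gamma_{\pi'(j)}=(j,c'_j)$, we have
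\begin{equation}\label{eq:diff}
\sigma_{\pi'(j)}=(j,\,c'_j-c_j)\qquad\text{whenever }\pi'(j)\notin S .
\end{equation}
There are two cases.
\begin{itemize}
\item Suppose $c'=c$. Since $S'\ne S$, some $\pi'(j)$ lies outside $S$. By \eqref{eq:diff}, the part has weight $\phi(0)=1$ at this relay.
\item Suppose $c'\ne c$, and take any $j$ with $c'_j\ne c_j$. The only relay of $S$ whose letter in $\gamma$ has first coordinate $j$ is $\pi(j)$, and that letter is $(j,c_j)$. Hence $\pi'(j)\notin S$. By \eqref{eq:diff} and \eqref{eq:sep}, the weights at these relays sum to at least one.
\end{itemize}
In both cases $S'$ knows the part, so it knows the first node. By symmetry the coloring is proper.

\emph{Local count.} If $S$ has a node of color $\gamma$, then $\gamma_h$ is active for all $h\in S$. So a relay sees at most $pA^H$ colors. Lemma \ref{lem:local} gives the load $p\bar\phi T+pA^H\nu/r$, as claimed. \hfill$\square$

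\subsection{Proof of Lemma \ref{lem:multi}}\label{app:multi}
For $\ell\in[m]$, put $\delta_\ell=\frac1{10}(2/3)^{\ell-1}$ and $d_\ell=\lceil\delta_\ell r\rceil$. Let $\cC_\ell\subseteq\mathbb F_2^r$ be a code from Lemma \ref{lem:gv} with $\delta=\delta_\ell$. Let $\cC$ consist of all $c\in G^r$ such that, for every $\ell$, the $\ell$th bits of $c_1,\dots,c_r$ form a word of $\cC_\ell$. Set $\phi(0)=1$. For $z\ne0$, set $\phi(z)=1/d_\ell$, where $\ell$ is the position of the first nonzero bit of $z$.

Take distinct $c,c'\in\cC$. Let $\ell$ be the first bit position at which $c_j$ and $c'_j$ differ for some $j$. The two corresponding words of $\cC_\ell$ are distinct, so they differ at $d_\ell$ or more indices $j$. For each such $j$, the first nonzero bit of $c'_j-c_j$ is at position $\ell$. This proves \eqref{eq:sep}.

A fraction $2^{-\ell}$ of $G$ has its first nonzero bit at position $\ell$. Therefore
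\[
\bar\phi\le2^{-m}+\sum_{\ell=1}^m\frac{2^{-\ell}}{\delta_\ell r}
=2^{-m}+\frac{20}{r}\big(1-(3/4)^m\big)\le\frac{20}r,
\]
where the last step uses $(3/2)^m\ge r$.

Finally, $|\cC|=\prod_\ell|\cC_\ell|$. Using $\sum_{k\ge0}(2/3)^k=3$ and $\sum_{k\ge0}k(2/3)^k=6$, we get
\[
\frac1r\ln\frac{|G|^r}{|\cC|}\le\sum_{\ell\ge1}\delta_\ell\ln\frac e{\delta_\ell}
=\frac{3\ln(10e)+6\ln(3/2)}{10}<1.24 .
\]
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:B}}\label{app:B}
If $\rho^{1/r}\le9.4$, store every message with weight $1/r$ at every relay. Every user then knows every message, and the load is at most $\rho u/r\le9.4\,u\rho^{1-1/r}/r$.

Otherwise let $p_0=9.4\rho^{-1/r}<1$. Choose $m\ge7$ with $(3/2)^m\ge r$, and take the triple of Lemma \ref{lem:multi}. Put $A=\lfloor r2^m/p_0\rfloor$. Then $A\ge r2^m>100$, so $p=r2^m/A$ satisfies $p_0\le p\le1.01p_0$. Since $r!\ge(r/e)^r$ and $e^{2.24}<9.4$,
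\begin{equation}\label{eq:94}
\frac{A^r}{r!\,|\cC|}=\frac{r^r}{r!}\cdot\frac{|G|^r}{|\cC|}\cdot\frac1{p^r}\le\Big(\frac{9.4}p\Big)^r .
\end{equation}
The right side is at most $\rho$ because $p\ge p_0$. Lemma \ref{lem:shift} gives
\[
D(\rho u,u)\le\frac{20p\rho u}{r}+\frac{p\rho u}r\le21\cdot1.01\cdot9.4\,\frac{u\rho^{1-1/r}}r\le200\,\frac{u\rho^{1-1/r}}r .
\]
\hfill$\square$

\subsection{Proof of Theorem \ref{thm:ub}}\label{app:ub}
Since $R^*$ is non-increasing and $\Psi$ is continuous in $M$, we may assume that $M$ is rational. The case $\mu=1$ is trivial. We claim that the policies of Section \ref{sec:cache} produce a $((1-\mu)\rho,\,1-\mu)$-delivery problem. This is clear if $\rho=N$.

Otherwise $\rho=\min\{K,1/\mu\}$. For $S\in\mathcal B$, User $S$ has cached every term of \eqref{eq:V} except its own. So the messages with $S\in\mathcal B$ give it all its missing subfiles, and their total size is $1-\mu$. For $\mu>0$, the total size of all messages is
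\[
\sum_{k=1}^K\binom Kk\mu^{k-1}(1-\mu)^{K-k+1}=\frac{1-\mu}\mu\big(1-(1-\mu)^K\big)\le(1-\mu)\min\{K,1/\mu\}.
\]
For $\mu=0$ it is $K$. This proves the claim, and Theorems \ref{thm:A} and \ref{thm:B} give the first bound.

For \eqref{eq:new}, use the placement of \cite{MN}, with equal subfiles indexed by the sets $\mathcal A$ of size $t$. The messages \eqref{eq:V} with $|\mathcal B|=t+1$ have total size $T=(K-t)/(t+1)$, and each user wants $u=(K-t)/K$. Now apply \eqref{eq:A}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:lb}}\label{app:lb}
Consider a scheme of load $R$. Fix a set of $x\ge r$ relays, and let $X$ be the collection of their signals. Let $s$ be an integer with $1\le s\le\min\{\binom xr,(\rho+1)/2\}$, so that $s\le\rho\le N$. Take users $S_1,\dots,S_s$ inside this set of relays, and let them request distinct files $n_1,\dots,n_s$.

Put $Q_i=(Z_{S_1},\dots,Z_{S_i},W_{n_1},\dots,W_{n_{i-1}})$. The file $W_{n_i}$ is a function of $(X,Q_i)$, so
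\[
\Ent(X\mid Q_i)=\Ent(W_{n_i}\mid Q_i)+\Ent(X\mid Q_i,W_{n_i}).
\]
For $i<s$, the last term is at least $\Ent(X\mid Q_{i+1})$. Hence $xR\ge\sum_{i=1}^s\Ent(W_{n_i}\mid Q_i)$.

We average this over all choices of $n_1,\dots,n_s$. Fix $n_1,\dots,n_{i-1}$. The remaining $N-i+1$ files are independent, so
\[
\sum_{n\notin\{n_1,\dots,n_{i-1}\}}I(W_n;Z_{S_1},\dots,Z_{S_i}\mid W_{n_1},\dots,W_{n_{i-1}})\le iM .
\]
Thus the average of the $i$th term is at least $1-iM/(N-i+1)$. The first term alone gives $xR\ge1-\mu$. Also, $M\le N/\rho$, $N\ge\rho$ and $i\le(\rho+1)/2$ give
\[
\frac{iM}{N-i+1}\le\frac i{\rho-i+1}\le\frac{2i}{\rho+1}.
\]
Summing over $i$, we obtain
\begin{equation}\label{eq:cut}
xR\ge\frac{s(\rho-s)}{\rho+1}.
\end{equation}

Now choose $x=\min\{H,\lfloor r\rho^{1/r}\rfloor\}$, which is at least $r$. If $x=H$, then $\binom xr=K\ge\rho$. Otherwise $x+1>r\rho^{1/r}$, and
\[
\binom xr\ge\Big(\frac xr\Big)^r>\rho\,\Big(1+\frac1x\Big)^{-r}\ge\frac\rho e .
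\]
Let $s=\min\{\binom xr,\lfloor(\rho+1)/2\rfloor\}$. Then either $|s-\rho/2|\le1/2$, or $\rho/e\le s\le\rho/2$. In the first case $s(\rho-s)\ge(\rho^2-1)/4$. In the second, $s(\rho-s)\ge e^{-1}(1-e^{-1})\rho^2\ge\rho^2/5$. So \eqref{eq:cut} gives $xR\ge(\rho-1)/5$ in both cases. Therefore
\[
xR\ge(1-\mu)\max\Big\{1,\frac{\rho-1}5\Big\}\ge\frac{(1-\mu)\rho}6 .
\]
Since $x\le r\rho^{1/r}$, it follows that $R\ge\Psi/6$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:rw}}\label{app:rw}
Let $s=\lfloor1/(4r\mu)\rfloor$ and $k=\lfloor N/s\rfloor$. Then $1\le s\le K_1\le N$, $s\ge1/(8r\mu)$ and $k\ge N/(2s)$.

Choose uniformly at random a relay $h$, distinct users $S_1,\dots,S_s$ containing $h$, and $ks$ distinct files $n_{j,i}$ with $j\in[k]$ and $i\in[s]$. For each $j$, let $S_i$ request $n_{j,i}$, and complete this uniformly to a demand vector with distinct entries. Let $X^j_h$ be the signal of Relay $h$ for that vector.

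Each of these demand vectors is uniform among those with distinct entries, and is independent of $(h,S_1,\dots,S_s)$. Given $S_i$, the relay $h$ is uniform in $S_i$. By the relay-wise property, $I(W_{n_{j,i}};X_h^j,Z_{S_i})$ has expectation at least $1/r$ over these choices. For every fixed choice, the independence of the files gives
\[
\sum_{j,i}I(W_{n_{j,i}};X^j_h,Z_{S_i})\le\Ent(X_h^1,\dots,X_h^k,Z_{S_1},\dots,Z_{S_s})\le kR+sM .
\]
Taking expectations,
\[
R\ge\frac sr-\frac{sM}k\ge\frac sr-2s^2\mu\ge\frac s{2r}\ge\frac1{16r^2\mu}.
\]
Theorem \ref{thm:ub} gives $R^*(M)\le(r+1)\Psi\le2(N/M)^{1-1/r}$, and the bound on the ratio follows. \hfill$\square$

\end{document}
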